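\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bF{\mathbb{F}}
\def\Hom{\mathrm{Hom}}
\def\Res{\mathrm{Res}}
\def\Ind{\mathrm{Ind}}
\def\Inf{\mathrm{Inf}}
\def\Def{\mathrm{Def}}
\def\Ten{\mathrm{Ten}}
\def\Irr{\mathrm{Irr}}

\title{On the units of the Burnside ring that come from spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euler characteristic of a representation sphere of a finite group is a unit of the Burnside ring. In 1984 Tornehave proved that every unit arises in this way for a $2$-group. In this paper we determine the units that arise in this way for an arbitrary finite group, and we characterize the groups for which all units do. We then determine the units that are Euler characteristics of invertible equivariant spectra. In particular, we show that some units come from no invertible spectrum. This happens for a group of order $18$ and for $A_6$.
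\end{abstract}
\maketitle

\section{Introduction}

Let $B^\times(G)$ be the unit group of the Burnside ring of a finite group $G$. A real representation $V$ defines a unit with marks $(-1)^{\dim V^H}$, and this gives the \emph{tom Dieck homomorphism} $t_G:RO(G)\to B^\times(G)$. The problem of deciding which units have this form goes back to tom Dieck (\cite{tD1}, Sections 1.5 and 5.5). Matsuda (\cite{Ma}) studied the surjectivity of $t_G$, which fails in general. Tornehave (\cite{To}) proved it for $2$-groups, and Yal\c{c}{\i}n (\cite{Ya}) and Bouc (\cite{B2}) gave algebraic proofs of his theorem. To our knowledge, neither the image of $t_G$ for general $G$ nor the class of groups for which $t_G$ is onto has been determined. The recent papers \cite{Wa} and \cite{ZL} study the unit groups themselves.

The problem has a nonlinear form. The homotopy representations of tom Dieck and Petrie (\cite{tDP}), or stably the invertible $G$-spectra (\cite{FLM}), also have units as Euler characteristics, and they supply more units than representations do. It is natural to ask whether they supply all of them. We know of no earlier answer.

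We solve both problems for all finite groups. Theorem~\ref{linear} describes the image of $t_G$. Theorem~\ref{onto} characterizes the groups for which $t_G$ is onto; they are all extensions of a group $C\rtimes P$ by a group of odd order, with $C$ cyclic and $P$ a $2$-group. Theorem~\ref{spherical} describes the units that come from invertible spectra, and Corollary~\ref{negative} shows that these are not all the units. The descriptions are in terms of representations of $2$-groups. We do not claim a closed formula for the ranks.

The approach comes from Barsotti (\cite{Ba}). On a class of solvable groups, he identifies a biset subfunctor of $B^\times$ by asking whether it contains the part of $B^\times(G)$ that smaller groups do not account for. We put this question to the two geometric subfunctors. To reach all finite groups we isolate the relevant part with a $2$-local idempotent. That device is due to Yoshida (\cite{Yo}), and Section 3 is a reformulation of his reduction for which we claim no novelty. Barsotti does not treat either realization problem, but his pseudodihedral groups give the simplest obstruction in the nonlinear case. Dimension functions of homotopy representations were studied in general by Bauer (\cite{Bau}) and Krause (\cite{Kr}). We do not use their results, and we construct the spectra we need directly.

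\section{Preliminaries}

All groups are finite, $p$ is a prime and $l$ is an odd prime. A group $K$ is \emph{$p$-perfect} if $O^p(K)=K$.

\subsection{Units as functions}
Set $B^*(G)=\Hom(B(G),\bF_2)$. Writing $u(H)$ for $u([G/H])$, we view its elements as conjugation invariant functions on the subgroups of $G$. For $H\leq G$ and $N\unlhd G$ there are operations
\begin{align*}
(\Res^G_Hu)(X)&=u(X), & (\Ten_H^Gu)(X)&=\sum_{g\in[X\backslash G/H]}u(X^g\cap H),\\
(\Def^G_{G/N}u)(X/N)&=u(X), & (\Inf_{G/N}^Gu)(X)&=u(XN/N).
\end{align*}
A \emph{subfunctor} is a family of subgroups $F(G)\leq B^*(G)$ closed under these operations and under isomorphisms. We identify a unit with marks $(-1)^{u(H)}$ with the function $u$. Then $B^\times$ is a subfunctor (\cite{B1}, Section 11.2).

The ring $B(G)$ acts on $B^*(G)$ by $(a\cdot u)(x)=u(ax)$, and for $a\in B(H)$ we have
\begin{equation}\label{projection}
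\Ind_H^G(a)\cdot u=\Ten_H^G(a\cdot\Res^G_Hu).
\end{equation}
Taking $a=1$ shows that $F(G)$ is a module over $B(G)$, and hence over its localization $B(G)_{(2)}$. The operations and the action of $B(G)$ make equal sense for integer valued functions.

\begin{theorem}[\cite{Yo}, Proposition 6.5]\label{yoshida}
A function $u\in B^*(G)$ is a unit if and only if, for every $H\leq G$, the map $g\mapsto u(\langle H,g\rangle)-u(H)$ is a homomorphism $N_G(H)/H\to\bF_2$.
\end{theorem}

\subsection{Linear units}
For $V\in RO(G)$ we have $t(V)(H)=\dim V^H \bmod 2$. The units $t(V)$ are called \emph{linear}, and they form a subfunctor $\cL$. If $V$ admits a complex structure then $t(V)=0$, and Galois conjugate representations give the same unit. An irreducible character is \emph{orthogonal} if its Frobenius--Schur indicator is $1$. Let $\cR(P)$ be the set of Galois classes of orthogonal irreducible characters of $P$.

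\begin{theorem}[\cite{To}; see also \cite{B2}]\label{tornehave}
If $P$ is a $2$-group, the units $t(\chi)$, for $[\chi]\in\cR(P)$, form a basis of $B^\times(P)$.
\end{theorem}

Tornehave's theorem says that these units span. They are independent because, by the theorems of Roquette and Ritter--Segal, the sum of the characters in a class $[\chi]\in\cR(P)$ is a virtual permutation character.

\subsection{Spherical units}
Let $Y$ be an invertible object among genuine $G$-spectra. Its geometric fixed points are spheres, $\Phi^HY\simeq S^{n(H)}$, and $n$ is its \emph{dimension function}. The Euler characteristic of $Y$ is the unit $n\bmod 2$. We call such units \emph{spherical}. We use the following facts.
\begin{enumerate}
\item We have $Y\simeq\Sigma^{-U}\Sigma^\infty Z$, where $U$ is a representation and $Z$ is a finitely dominated based $G$-complex whose fixed point sets are homotopy spheres (\cite{FLM}). We may take $Z$ to be finite dimensional.
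\item Dimension functions are closed under sums, negatives and the four operations above. The operations are realized by restriction, the norm of \cite{HHR}, geometric fixed points and inflation. So the spherical units form a subfunctor $\cS$, with $\cL\subseteq\cS\subseteq B^\times$.
\item For a $2$-group, every dimension function has the form $H\mapsto\dim V^H$ with $V$ a virtual real representation (\cite{tD2}, III.5).
\item By the Lefschetz formula, $g\in N_G(H)$ acts on $\Phi^HY$ with degree
\begin{equation}\label{orientation}
o_H(g)=(-1)^{n(H)-n(\langle H,g\rangle)}.
\end{equation}
\end{enumerate}
We use \eqref{orientation} to define the \emph{orientation characters} $o_H$ of any integer valued function $n$ that reduces to a unit. For a representation sphere, $o_H=\det V^H$.

Let $E\neq1$ be an elementary abelian $l$-group. The quotient $R$ of $H^*(E;\bF_l)$ by its nilpotent elements is a polynomial ring on generators of degree $2$. For each subgroup $E'$ of index $l$, choose a nonzero linear form $\alpha_{E'}\in R$ that restricts to zero on $E'$.

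\begin{theorem}[Borel; see \cite{tD2}, III.4]\label{borel}
Let $Z$ be a finite dimensional based $E$-complex with $Z^{E'}\simeq S^{n(E')}$ for all $E'\leq E$. The reduced mod $l$ Borel cohomologies of $Z$ and $Z^E$ are free of rank one over $H^*(E;\bF_l)$. Restriction sends a generator to $e$ times a generator, where $e$ has degree $n(1)-n(E)$, and in $R$
\[e=c\prod_{[E:E']=l}\alpha_{E'}^{(n(E')-n(E))/2}\]
with $c\in\bF_l^\times$ and integer exponents.
\end{theorem}

If the action extends to a group containing $E$ as a normal subgroup, then by naturality an element of that group multiplies $e$ by the product of its degrees on $Z$ and on $Z^E$.

\section{Components of a subfunctor}

By Dress's theorem (\cite{Dr}, \cite{Yo2}), for each $p$-perfect $J\leq G$ there is an idempotent in $B(G)_{(p)}$ whose mark at $X$ is $1$ if $O^p(X)$ is conjugate to $J$, and is $0$ otherwise.

\begin{nota}
Let $\varepsilon_H\in B(H)_{(2)}$ be the idempotent with mark $1$ at the subgroups containing $O^2(H)$ and mark $0$ elsewhere. Explicitly (\cite{Yo2}),
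\[\varepsilon_H=\frac1{|H|}\sum_{O^2(H)\leq Y\leq H}\ \sum_{X\leq Y}|X|\,\mu(X,Y)\,[H/X].\]
For $u\in B^*(G)$ set $\hat u(H)=u(\Ind_H^G\varepsilon_H)$. The coefficient of $[H/H]$ in $\varepsilon_H$ is $1$, so $u\mapsto\hat u$ is unitriangular. In particular it is a bijection of $B^*(G)$.

For each $2$-perfect $K\leq G$, choose $T$ such that $P=T/K$ is a Sylow $2$-subgroup of $N_G(K)/K$. Then $K=O^2(T)$. The \emph{$K$-component} of $u$ is the function $u_K\in B^*(P)$ given by $u_K(H/K)=\hat u(H)$.

In the other direction, let $T$ be any group, $K=O^2(T)$ and $P=T/K$. For a function $w$ on the subgroups of $P$, set $w^\sharp(X)=w(X/K)$ if $K\leq X$, and $w^\sharp(X)=0$ otherwise. For a subfunctor $F$, set
\[F[T]=\{w\in B^*(P)\mid w^\sharp\in F(T)\}.\]
\end{nota}

\begin{lemma}\label{top}
For $u\in B^*(T)$ and $w\in B^*(P)$ we have $\varepsilon_T\cdot u=(u_K)^\sharp$ and $(w^\sharp)_K=w$. Hence $F[T]=\{u_K\mid u\in F(T)\}$.
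\end{lemma}

\begin{proof}
We have $\varepsilon_T[T/X]=\Ind_X^T\Res^T_X\varepsilon_T$. The restriction is $\varepsilon_X$ if $K\leq X$, and is $0$ otherwise. This gives the first formula. As a linear form, $w^\sharp(x)=w(x^K)$. For $K\leq H$, the $K$-fixed points of $\varepsilon_H$ form the identity of $B(H/K)_{(2)}$, which gives the second formula.
\end{proof}

\begin{prop}\label{local}
Let $F$ be a subfunctor and $u\in B^*(G)$. Then $u\in F(G)$ if and only if $u_K\in F[T]$ for every $2$-perfect $K\leq G$.
\end{prop}

\begin{proof}
By Lemma~\ref{top}, $(u_K)^\sharp=\varepsilon_T\cdot\Res^G_Tu$. So the condition is necessary.

Suppose it holds, and put $b_K=\Ind_T^G\varepsilon_T$. By \eqref{projection}, $b_K\cdot u\in F(G)$. The mark of $b_K$ at $X$ counts the cosets $gT$ with $K\leq X^g\leq T$. It vanishes unless $O^2(X)$ is conjugate to $K$. If $O^2(X)=K$, it counts the fixed points of the $2$-group $X/K$ on $N_G(K)/T$, so it is odd. Thus $b=\sum b_K$, summed over conjugacy classes, has only odd marks, and so it is invertible in $B(G)_{(2)}$. Since $b\cdot u\in F(G)$, we get $u\in F(G)$.
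\end{proof}

\begin{prop}\label{allunits}
A function $w$ lies in $B^\times[T]$ if and only if $w\in B^\times(P)$ and $w(H/K)=0$ whenever $H$ has a quotient of odd prime order. In that case $w^\sharp(\langle X,g\rangle)=0$ whenever $K\not\leq X$ and $g\in N_T(X)$.
\end{prop}

\begin{proof}
If $w^\sharp$ is a unit, then so is its deflation $w$. If $K\leq H$ and $H_1\unlhd H$ has odd prime index, then $K\not\leq H_1$. Theorem~\ref{yoshida} gives $w^\sharp(H)=w^\sharp(H_1)=0$.

Conversely, suppose the two conditions hold. The criterion of Theorem~\ref{yoshida} for $w^\sharp$ at a subgroup containing $K$ is the criterion for $w$. Let $K\not\leq X$ and $g\in N_T(X)$. If $K\leq\langle X,g\rangle$, then the cyclic group $\langle X,g\rangle/X$ is not a $2$-group, so $\langle X,g\rangle$ has a quotient of odd prime order. Hence $w^\sharp(\langle X,g\rangle)=0$ in all cases, and the criterion holds at $X$.
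\end{proof}

\begin{cor}\label{indicator}
Let $K\leq G$ be $2$-perfect, and suppose $T$ has no quotient of odd prime order. The function $u$ such that $\hat u$ is the indicator function of the conjugacy class of $T$ is a unit.
\end{cor}

\begin{proof}
The only nonzero component of $u$ is the indicator function of $P$. The map of Theorem~\ref{yoshida} at $Q\leq P$ is zero unless $Q$ is normal and $P/Q$ is nontrivial and cyclic. In that case it is the nontrivial homomorphism. Now apply Propositions~\ref{allunits} and~\ref{local}.
\end{proof}

\section{Units coming from representations}

\begin{nota}
Suppose a $2$-group $P$ acts on a cyclic group $C$ of odd order, and let $P_0$ be the kernel of the action. For $\theta\in\Irr(P_0)$ set
\[\gamma(\theta)=\frac1{|P_0|}\sum_{\substack{y\in P\\ y\text{ inverts }C}}\theta(y^2).\]
This is Gow's indicator (\cite{Go}). It vanishes if no element inverts $C$, and it is the Frobenius--Schur indicator if $C=1$.
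\end{nota}

\begin{theorem}\label{linear}
A function $u\in B^*(G)$ is a linear unit if and only if the following hold for every $2$-perfect $K\leq G$.
\begin{enumerate}
\item[(a)] If $K$ is not cyclic, then $u_K=0$.
\item[(b)] If $K=C$ is cyclic, then $u_K$ is a sum of units $t(\Ind_{P_0}^P\theta)$, with $\theta\in\Irr(P_0)$ and $\gamma(\theta)=1$.
\end{enumerate}
\end{theorem}

The proof shows that the characters in (b) are afforded by real representations.

\begin{proof}
By Proposition~\ref{local} and Lemma~\ref{top}, we must compute the span of the functions $t(V)_K$, where $V$ is a real representation of $T$. Let $\chi$ be the character of $V$. The linear form $t(V)$ is the inner product with $\chi$, reduced modulo $2$. So for $K\leq H\leq T$,
\begin{equation}\label{average}
t(V)_K(H/K)\equiv\frac1{|H|}\sum_{h\in H,\ K\leq\langle h\rangle}\chi(h)\pmod 2,
\end{equation}
where the right side lies in $\bZ_{(2)}$. If $K$ is not cyclic, the sum is empty.

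Let $K=C$ be cyclic. It has odd order, so $T=C\rtimes P$ and $H=CQ$ with $Q\leq P$. The sum runs over the elements $cy$, where $c$ generates $C$ and $y\in Q\cap P_0$. Let $m$ be the product of the primes dividing $|C|$.

We may assume $V$ is irreducible. Then all linear characters $\psi$ of $C$ that occur in $\chi$ have the same order $d$. Suppose $l\mid m$ and $l\nmid d$. Consider the permutation representation on the $l$ cosets of $C^lP$, with the trivial summand removed. Its character is $-1$ on every $h$ in \eqref{average}, and its restriction to $C$ consists of characters of order $l$. Tensoring $V$ with it therefore leaves $t(V)_K$ unchanged and replaces $d$ by $dl$. After repeating this and decomposing, we may assume that $V$ is irreducible and $m\mid d$.

The sum of $\psi$ over the generators of $C$ is the Ramanujan sum $\mu(d)\varphi(|C|)/\varphi(d)$. As $P_0$ preserves each eigenspace of $C$, the sum $\sum_c\chi(cy)$ is this number times $\chi(y)$. It vanishes unless $d=m$, and then it is $\mu(m)|C|\chi(y)/m$.

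Let $d=m$. An automorphism of $C$ of $2$-power order is determined by its action on $C/C^m$. So $P/P_0$ permutes the characters of order $m$ freely, and $\chi$ vanishes on $P\setminus P_0$. The right side of \eqref{average} is then $(\mu(m)/m)\dim V^Q$. Hence
\[t(V)_K=t(\Res^T_PV).\]

This is zero unless $V$ is absolutely irreducible. By Clifford theory, the irreducible characters of $T$ with $d=m$ are the characters $\Ind_{C\times P_0}^T(\psi\times\theta)$, with $\theta\in\Irr(P_0)$. Such a character restricts to $\Ind_{P_0}^P\theta$ on $P$. Its Frobenius--Schur indicator is
\[\frac1{|C||P_0|}\sum_{y\in P,\ y^2\in P_0}\theta(y^2)\sum_{c\in C}\psi(c\cdot{}^yc).\]
The inner sum is $|C|$ if $y$ inverts $C$, and is $0$ otherwise. So the indicator is $\gamma(\theta)$, and the result follows.
\end{proof}

\section{Units coming from invertible spectra}

\begin{defn}\label{admissible}
Let $T$ be a group, $K=O^2(T)$ and $P=T/K$. For $Q=H/K\leq P$ and an odd prime $l$, let $r$ be the rank of $E=H/H'H^l$, where $H'$ is the derived subgroup. We call $V\in RO(P)$ \emph{admissible} if the following hold for all $Q$ and $l$.
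\begin{enumerate}
\item[(a)] If $r\geq2$, then $\dim V^Q=0$, and the character $\det V^Q$ of $N_P(Q)$ is trivial.
\item[(b)] If $r=1$, then $\dim V^Q$ is even and $\det V^Q=\xi^{(\dim V^Q)/2}$. Here $\xi:N_P(Q)\to\bF_l^\times$ gives the action on $E$, and we view $\pm1$ in $\bF_l^\times$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{spherical}
A function $u\in B^*(G)$ is a spherical unit if and only if, for every $2$-perfect $K\leq G$, we have $u_K=t(V)$ for some admissible $V\in RO(P)$.
\end{theorem}

The construction of spectra rests on the next lemma, which is a patching argument of a standard kind.

\begin{lemma}\label{patch}
Let $n$ be a conjugation invariant integer valued function on the subgroups of $G$ that reduces to a unit. Suppose that for each prime $p$ and each $p$-perfect $J\leq G$ there is $V_J\in RO(N_G(J))$ such that
\[\dim V_J^X=n(X)\quad\text{and}\quad\det V_J^X=o_X\qquad\text{whenever }O^p(X)=J.\]
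Then $n$ is the dimension function of an invertible $G$-spectrum.
\end{lemma}

\begin{proof}
We may assume $G\neq1$. Let $p_1,\dots,p_k$ be the primes dividing $|G|$, and put $a_i=\prod_{j\neq i}p_j$. Fix $p=p_i$. For a $p$-perfect $J$, let $f_J$ be the $p$-local Dress idempotent of $N_G(J)$ that belongs to $J$. It is defined over $\bZ[1/a_i]$. Set
\[Y_i=\bigvee_J\Ind_{N_G(J)}^G\bigl(f_J\,S^{V_J}[1/a_i]\bigr),\]
where $J$ runs over the conjugacy classes of $p$-perfect subgroups.

Suppose $O^p(X)=J$. The only contribution to $\Phi^XY_i$ comes from the summand for $J$ and the trivial coset of $N_G(J)$. Also $N_G(X)\leq N_G(J)$. So $\Phi^XY_i\simeq S^{n(X)}[1/a_i]$, with orientation character $o_X$. Since $Y_i$ is dualizable over $S^0[1/a_i]$ and all its geometric fixed points are invertible, $Y_i$ is invertible over $S^0[1/a_i]$.

Once $|G|$ is inverted, a $G$-spectrum is determined by its geometric fixed points with their Weyl group actions (\cite{GM}, \cite{Wi}). An action of a Weyl group on $S^d[1/|G|]$ is determined by its action on homology, because the obstructions lie in cohomology groups of positive degree with $\bZ[1/|G|]$-module coefficients. Therefore all the $Y_i[1/|G|]$ are equivalent to one spectrum $Y_0$.

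Let $Y$ be the homotopy fibre product of the $Y_i$ over $Y_0$. For $j\neq i$, the map $Y_j\to Y_0$ becomes an equivalence when $a_i$ is inverted. Hence $Y[1/a_i]\simeq Y_i$. The $a_i$ generate the unit ideal of $\bZ$, so $Y$ is invertible by Zariski descent. Its dimension function is $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spherical}]
By Proposition~\ref{local}, we must show that $\cS[T]$ consists of the units $t(V)$ with $V$ admissible.

\medskip\noindent{\bf Necessity.}
Let $\bar w\in\cS[T]$, and choose a dimension function $n_0$ that reduces to $\bar w^\sharp$. Choose an odd integer $a$ with $a\varepsilon_T\in B(T)$. Then $n=(a\varepsilon_T)\cdot n_0$ is again a dimension function. It vanishes on the subgroups that do not contain $K$, and by Lemma~\ref{top} it reduces to $\bar w^\sharp$. So $n=w^\sharp$, where $w=\Def^T_Pn$ is a dimension function of the $2$-group $P$. Write $w(Q)=\dim V^Q$ with $V\in RO(P)$. Then $\bar w=t(V)$, and we show that $V$ is admissible.

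Fix $Q=H/K$ and $l$ with $r\geq1$, and put $H_1=H'H^l$, so that $E=H/H_1$. No proper subgroup of $H$ containing $H_1$ contains $K$, so $n$ vanishes on all such subgroups. By Proposition~\ref{allunits} the character $o_{H_1}$ is trivial, and $o_H=\det V^Q$.

Let $\Sigma^{-U}\Sigma^\infty Z$ realize $n$. Apply Theorem~\ref{borel} to the $H_1$-fixed points of $Z$ and of $S^U$, and divide the first class by the second in the fraction field of $R$. We obtain
\[e=c\prod_{[E:E']=l}\alpha_{E'}^{-w(Q)/2}\]
with integer exponents. This element has degree $-w(Q)$, and $N_T(H)$ acts on it by the character $\det V^Q$.

If $r\geq2$, there is more than one factor, so comparing degrees gives $w(Q)=0$. Then $e$ is a constant and $\det V^Q$ is trivial. If $r=1$, then $w(Q)$ is even and $N_T(H)$ acts on $e$ by $\xi^{\pm w(Q)/2}$. The sign is immaterial, because $\det V^Q$ is its own inverse. So (a) and (b) hold.

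\medskip\noindent{\bf Sufficiency.}
Let $V$ be admissible, $w(Q)=\dim V^Q$ and $n=w^\sharp$. By Proposition~\ref{allunits}, $n$ reduces to a unit, and $o_X$ is trivial whenever $K\not\leq X$. We check the hypothesis of Lemma~\ref{patch} for the group $T$.

Given $p$ and $J$, call the subgroups $X$ with $O^p(X)=J$ \emph{relevant}. If no relevant subgroup contains $K$, take $V_J=0$. For $p=2$ the only other case is $J=K$, and we take the inflation of $V$.

Let $p=l$ be odd, and suppose a relevant subgroup $H$ contains $K$. Then $H/JK$ is both a $2$-group and an $l$-group, so $H=JK$. It follows that $N_T(J)=N_T(H)$. Call this group $N$. As $N/H$ is a $2$-group, the relevant subgroups are those between $J$ and $H$, and only $H$ contains $K$. Put $Q=H/K$, and regard $V^Q$ as a virtual representation of $N$. The number $r$ is the minimal number of generators of the $l$-group $H/J$. If $r=0$, take $V_J=V^Q$. If $r\geq2$, then $V_J=0$ works by (a).

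Suppose $r=1$. Every relevant subgroup other than $H$ lies in $H_1=H'H^l$. Let $2^s$ be the order of $\xi$, and put $d=\max(2,2^s)$. By the Schur--Zassenhaus theorem, $N/H_1$ maps onto $E\rtimes\mathrm{Im}\,\xi$. This group has a real representation $\rho$ of dimension $d$ with $\rho^E=0$ and $\det\rho=\xi^{d/2}$. For $s=0$ take a rotation of the plane. For $s\geq1$ induce a faithful plane representation of the dihedral subgroup of order $2l$; the result restricts to the regular representation of $\mathrm{Im}\,\xi$.

By (b), $w(Q)$ is even and $\xi^{w(Q)}=1$. So $w(Q)=jd$ for an integer $j$. Take $V_J=V^Q-j\rho$. Its $H$-fixed part is $V^Q$. The other relevant subgroups act trivially on it, it has dimension $0$, and its determinant is $\det V^Q\cdot\xi^{-w(Q)/2}=1$.

Lemma~\ref{patch} now shows that $n$ is a dimension function. Hence $t(V)\in\cS[T]$.
\end{proof}

\section{Groups for which every unit is linear}

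Let a $2$-group $P$ act on a cyclic group $C$ of odd order, with kernel $P_0$. For each prime $l$ dividing $|C|$, let $M_l$ be the centralizer in $P$ of the Sylow $l$-subgroup of $C$. Using Theorem~\ref{tornehave}, we identify elements of $B^\times(P)$ with subsets of $\cR(P)$.

\begin{defn}
The graph $\Gamma(P,C)$ has vertex set $\cR(P)$. Two vertices are joined if their units have the same nonzero restriction to some $M_l$. A vertex is \emph{blocked} if, for some $l$, the restriction of its unit to $M_l$ is nonzero and differs from that of every other vertex. A connected component is \emph{free} if it has no blocked vertex.

For $\theta\in\Irr(P_0)$, let $\Omega_\theta$ be the set of classes of orthogonal $\chi\in\Irr(P)$ such that
\[\langle\chi|_{P_0},\theta\rangle=1\quad\text{and}\quad\bQ(\chi)=\bQ(\chi|_{P_0}).\]
The \emph{family} of $\theta$ is its orbit under $P$ and Galois conjugation.
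\end{defn}

\begin{lemma}\label{bases}
\begin{enumerate}
\item[(a)] The free components form a basis of $B^\times[C\rtimes P]$.
\item[(b)] The distinct nonempty sets $\Omega_\theta$ with $\gamma(\theta)=1$ form a basis of $\cL[C\rtimes P]$.
\item[(c)] Each component lies over a single family. The set $\Omega_\theta$ lies over the family of $\theta$ and depends only on that family.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $CQ$ has a quotient of order $l$ if and only if $l$ divides $|C|$ and $Q\leq M_l$. By Proposition~\ref{allunits}, $B^\times[C\rtimes P]$ is the intersection of the kernels of the restrictions to the groups $M_l$.

Fix $M=M_l$, and let $\chi$ be orthogonal. By Clifford's theorem, $P$ permutes transitively the Galois classes that occur in $\chi|_M$. So the restriction of $t(\chi)$ is either zero or this whole orbit of classes. Two nonzero restrictions are therefore equal or disjoint. If those of $\chi$ and $\chi'$ are equal, then some Galois conjugate of $\chi'$ has the form $\chi\lambda$ with $\lambda\in\Irr(P/M)$. This shows that components lie over single families.

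The character $\chi\lambda$ is real valued only if $\chi\lambda^2=\chi$. Since $P/M$ is cyclic, there are at most two such characters $\chi\lambda$. So at most two vertices share a given nonzero restriction. Hence a set of vertices restricts to zero on every $M_l$ if and only if it contains no blocked vertex and contains both ends or neither end of every edge. This proves (a).

Let $\gamma(\theta)=1$, and let $\chi$ be orthogonal and lie over $\theta$. The number of Galois conjugates of $\chi$ over $\theta$ is $[\bQ(\chi):\bQ(\chi|_{P_0})]$. So the coefficient of $[\chi]$ in $t(\Ind_{P_0}^P\theta)$ is
\[\langle\chi|_{P_0},\theta\rangle\,[\bQ(\chi):\bQ(\chi|_{P_0})]\bmod 2.\]
Both factors are powers of $2$, so $t(\Ind_{P_0}^P\theta)=\Omega_\theta$. The rest of (c) is clear from the definition. In particular, different families give disjoint sets, and (b) follows from the computation of $\cL[T]$ in Theorem~\ref{linear}.
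\end{proof}

\begin{theorem}\label{onto}
Let $N$ be the smallest normal subgroup of $G$ such that $G/N$ is solvable of odd order, and let $P$ be a Sylow $2$-subgroup of $N$. The tom Dieck homomorphism of $G$ is onto if and only if both of the following hold.
\begin{enumerate}
\item[(i)] The group $C=O^2(N)$ is cyclic, so that $N=C\rtimes P$.
\item[(ii)] For every $D\leq C$, each free component of $\Gamma(P,D)$ is equal to $\Omega_\theta$ for some $\theta\in\Irr(C_P(D))$ with $\gamma(\theta)=1$.
\end{enumerate}
In particular, $t_G$ is onto if and only if $t_N$ is onto.
\end{theorem}

\begin{proof}
Assume (i) and (ii), and let $u$ be a unit with $u_K\neq0$. By Proposition~\ref{allunits}, $K=O^2(H)$ for some $H$ with no quotient of odd prime order. Such an $H$ has trivial image in $G/N$, so $K\leq C$. Then $K$ is normal in $G$, and we may take $T=KP$. By (ii) and Lemma~\ref{bases}, $u_K\in\cL[T]$. So $u$ is linear by Proposition~\ref{local}.

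Now assume $t_G$ is onto. The group $N$ has no quotient of odd prime order, and for $K=O^2(N)$ we have $T=N$. Corollary~\ref{indicator} gives a unit with $u_K\neq0$. So $K$ is cyclic by Theorem~\ref{linear}, which proves (i).

Let $D\leq C$, put $P_0=C_P(D)$, and let $\Delta$ be a free component of $\Gamma(P,D)$. The group $N_G(P)$ acts on this graph. Let $w\in B^\times[DP]$ be the sum of the distinct components in the orbit of $\Delta$.

By the Frattini argument, $G=C\,N_G(P)$. So if $Q,Q'\leq P$ and $DQ$ is conjugate to $DQ'$ in $G$, then passing to $G/C$ shows that $Q$ and $Q'$ are conjugate under $N_G(P)$. We may therefore define $u\in B^*(G)$ by setting $\hat u(X)=w(Q)$ when $X$ is conjugate to $DQ$, and $\hat u(X)=0$ when $O^2(X)\neq D$. By Proposition~\ref{local}, $u$ is a unit. It is linear by assumption, so $w\in\cL[DP]$.

Let $\Delta$ lie over the family of $\theta$. We claim that any $g\in N_G(P)$ that fixes this family also fixes $\Delta$. Let $\mathcal X$ be the set of irreducible characters of $P$ over the family. Since $P/P_0$ is abelian, Galois conjugation and multiplication by $\Irr(P/P_0)$ generate a $2$-group that is transitive on $\mathcal X$. The element $g$ acts trivially on $P/P_0$, because $\mathrm{Aut}(D)$ is abelian. So $g$ commutes with this transitive $2$-group, and the permutation it induces on $\mathcal X$ has $2$-power order. That permutation also has odd order, since $N_G(P)/P$ does. It is therefore trivial, which proves the claim.

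Thus the part of $w$ over the family of $\theta$ is exactly $\Delta$. By Lemma~\ref{bases}, $\Delta=\Omega_\theta$ and $\gamma(\theta)=1$. This proves (ii). Finally, conditions (i) and (ii) are the same for $G$ and for $N$.
\end{proof}

\section{Some applications}

\subsection{Units that come from no sphere}

\begin{cor}\label{negative}
Let $K\leq G$ be $2$-perfect. Suppose $K/K'$ is not cyclic, $P$ is cyclic, and $T$ has no quotient of odd prime order. Then $\cS(G)\neq B^\times(G)$. This applies to $A_6$, and to $C_2\ltimes(C_l\times C_l)$ with $C_2$ acting by inversion.
\end{cor}

\begin{proof}
The unit of Corollary~\ref{indicator} has $u_K(P)=1$. Let $V$ be admissible. Condition (a) of Definition~\ref{admissible} applies to $Q=1$ and some $l$, so $\dim V=0$ and $\det V=1$. A generator of $P$ has determinant $(-1)^{\dim V-\dim V^P}$, so $\dim V^P$ is even. By Theorem~\ref{spherical}, $u$ is not spherical.

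In the two examples take $K=C_3\times C_3$ and $K=C_l\times C_l$, with $P=C_4$ and $P=C_2$ respectively.
\end{proof}

For $G=C_2\ltimes(C_3\times C_3)$, the unit in question has mark $-1$ at $G$ and mark $1$ at every proper subgroup.

\begin{example}
Let $G$ be $S_4$ or $A_5$. By Theorem~\ref{onto}, not every unit is linear. However, every unit is spherical, since each $2$-perfect subgroup $K$ is of one of three kinds.
\begin{itemize}
\item $K$ is perfect or trivial. Then every $V$ is admissible, and Theorem~\ref{tornehave} applies.
\item $P=1$ and $K$ has a quotient of odd prime order. Then $B^\times[T]=0$.
\item $P$ has order $2$ and inverts the group $K/K'$ of prime order. Then the regular representation of $P$ is admissible, and its unit spans $B^\times[T]$.
\end{itemize}
\end{example}

\begin{cor}
Suppose $G$ has a normal subgroup of odd index that contains an abelian subgroup of index at most $2$. Then $\cS(G)=\cL(G)$.
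\end{cor}

\begin{proof}
By Theorems 6.9 and 7.2 of \cite{Ba}, a subfunctor $F$ of $B^\times$ on this class of groups is determined by which residual groups $X$ satisfy $F(X)=B^\times(X)$. Each residual group is trivial or of the form $C_2\ltimes A$, where $A$ is abelian with cyclic Sylow $2$-subgroup and is inverted by $C_2$.

If $X$ is trivial or $A$ is cyclic, the basis in Theorem 5.10 of \cite{Ba} consists of units of real representations of dimension at most $2$. So $\cL(X)=\cS(X)=B^\times(X)$. Otherwise $X$ maps onto $C_2\ltimes(C_l\times C_l)$ for some $l$. Deflation is surjective on $B^\times$, so Corollary~\ref{negative} gives $\cL(X)\subseteq\cS(X)\neq B^\times(X)$.
\end{proof}

\subsection{Surjectivity of the tom Dieck homomorphism}

\begin{cor}
In Theorem~\ref{onto}, suppose that (i) holds and $P$ is abelian. For each prime $l$ dividing $|C|$, let $\lambda_l$ be the character of order $2$ of $P/M_l$. Then $t_G$ is onto if and only if some element of $P$ inverts $C$ and, for every $D\leq C$, the $\lambda_l$ with $l$ dividing $|D|$ generate $\Hom(P/C_P(D),\pm1)$. The last condition is automatic if $P$ is elementary abelian.
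\end{cor}

\begin{proof}
We have $M_l\neq P$, because $N$ has no quotient of order $l$. The vertices of $\Gamma(P,D)$ are the elements of $\Hom(P,\pm1)$, and none is blocked. The components are the cosets of the subgroup generated by the $\lambda_l$ with $l$ dividing $|D|$. If $\theta$ is the restriction of a vertex, then $\Omega_\theta$ is a coset of $\Hom(P/C_P(D),\pm1)$. Moreover, $\gamma(\theta)$ is $1$ if some element of $P$ inverts $D$, and is $0$ otherwise.
\end{proof}

\begin{example}
Let $P=\langle x,y\mid x^4=y^4=1,\ x^y=x^{-1}\rangle$ act on $C_5$ with kernel $P_0=\langle x\rangle$, and let $\chi$ be the character of degree $2$ of $P/\langle y^2\rangle\cong D_8$. Then $\chi|_{P_0}=\theta+\bar\theta$ with $\theta$ faithful. So $t(\chi)$ restricts to zero on $P_0$, and $\{[\chi]\}$ is a free component.

The elements that invert $C_5$ are the $x^ky^2$, so $\gamma(\theta)=\frac14\sum_{k=0}^3\theta(x^{2k})=0$. Hence $t(\chi)^\sharp$ is a nonlinear unit of the metacyclic group $C_5\rtimes P$ of order $80$. This happens even though condition (i) holds and $C_5$ is inverted.
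\end{example}

\end{document}
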